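# Weights and Gauss maps via global sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Krämer's theorem that the characteristic cycle of a holonomic $\mathscr D$-module on an abelian variety defines a subgroup of multiplicative type in its Tannaka group, on which the monodromy of the Gauss map acts by conjugation. The proof uses only global sections and completed stalks, and no microdifferential operators. It covers all holonomic modules, including irregular and non-semisimple ones.

## 1. Introduction

Convolution turns holonomic $\mathscr D$-modules on a complex abelian variety into representations of algebraic groups. A basic tool for computing these groups is the main theorem of Krämer's paper [7], which reads off weights from characteristic cycles and Weyl group elements from Gauss maps. Its proof rests on analytic microlocalization, as do the further developments in [8], and we know of no other proof in the literature. Our goal is to derive the theorem in full from Nakayama's lemma and the Künneth formula.

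### 1.a. Motivation and overview

Let $A$ be a complex abelian variety of dimension $g$, and put $V=H^0(A,\Omega^1_A)$. A basis $\xi_1,\dots,\xi_g$ of invariant vector fields generates a commutative algebra of differential operators

$$S=\mathbb C[\xi_1,\dots,\xi_g]=\mathbb C[V],\qquad\text{with}\quad \mathscr D_A=\mathscr O_A\otimes_{\mathbb C}S .$$

So the global sections of a $\mathscr D_A$-module form an $S$-module. Our starting point is the following

**Example 1.1.** Let $A$ be an elliptic curve and $\mathscr M$ the right $\mathscr D_A$-module of rational $1$-forms with poles only at $a_1,\dots,a_n$. The polar parts at each $a_i$ form a free $S$-module of rank one. Taking polar parts gives a map $H^0(A,\mathscr M)\to S^n$ with finite dimensional kernel and cokernel. Hence over the fraction field of $S$, the module $H^0(A,\mathscr M)$ splits into local contributions indexed by points of $A$.

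We will see that such a splitting exists for every holonomic module after a further extension of scalars (section 3). The points that occur are those in the geometric generic fiber of the Gauss map, and under convolution they add (section 4). The theorem follows from this by group theory (section 2).

The proof in [7, §§4–5] uses the sheaves $\mathscr E_A\subset\mathscr E_A^{\mathbb R}$ of microlocal operators, the compatibility of microlocalization with direct images, and Kashiwara's local classification of holonomic $\mathscr E_A$-modules. It also builds a system of simple test modules and two auxiliary tensor categories. None of these is needed here. On the other hand, that proof yields local systems on the characteristic variety as a by-product, which we do not construct.

### 1.b. Convolution and Tannaka groups

We work with algebraic right $\mathscr D$-modules and the Zariski topology. If $s:A^2\to A$ is the sum map, the convolution of two holonomic complexes is

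$$\mathscr K*\mathscr K'=s_\dagger(\mathscr K\boxtimes\mathscr K').$$

A holonomic module is *negligible* if its de Rham cohomology has Euler characteristic zero. Let $\mathrm D(A)$ be the Verdier quotient of $\mathrm D^b_{\rm hol}(\mathscr D_A)$ by the complexes with negligible cohomology sheaves. Let $\mathrm M(A)$ be the Serre quotient of $\mathrm{Hol}(\mathscr D_A)$ by the negligible modules. Then $\mathrm M(A)$ is a full subcategory of $\mathrm D(A)$, and convolution makes it a neutral Tannakian category whose unit is the Dirac module $\delta_0$; see [9], [14] and the summary in [7, §1.b]. We take this framework as given, since it is needed to state the theorem.

For a holonomic module $\mathscr M$, let $\langle\mathscr M\rangle\subset \mathrm M(A)$ be the full subcategory that it generates under sums, convolutions, duals and subquotients. A *fiber functor* over a field containing $\mathbb C$ is a faithful exact $\mathbb C$-linear tensor functor to finite dimensional vector spaces over that field. Any two fiber functors on $\langle\mathscr M\rangle$ over the same algebraically closed field are isomorphic [1, th. 3.2]. We fix an arbitrary one, $\omega_{\mathbb C}$, over $\mathbb C$ and put

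$$G=\mathrm{Aut}^\otimes(\omega_{\mathbb C}).$$

This is a linear algebraic group acting faithfully on $\omega_{\mathbb C}(\mathscr M)$.

### 1.c. Weights and Gauss maps

Write the characteristic cycle as $\mathrm{CC}(\mathscr M)=\sum_\Lambda m_\Lambda(\mathscr M)\cdot\Lambda$, where $\Lambda$ runs over the irreducible components of $\mathrm{Char}(\mathscr M)\subset T^*A=A\times V$. These have dimension $g$. So the *Gauss map*, the projection

$$\gamma:\ \mathrm{Char}(\mathscr M)\longrightarrow V,$$

is a finite étale cover, possibly empty, over a dense open subset of $V$. Let $\mathrm{Gal}(\gamma)$ be its monodromy group. For $u$ in that open subset put

$$X_u=\langle\, a\in A(\mathbb C)\mid (a,u)\in\mathrm{Char}(\mathscr M)\,\rangle\subset A(\mathbb C),\qquad T_u=\mathrm{Hom}(X_u,\mathbb G_m).$$

Each $a\in X_u$ defines a character $\chi_a$ of $T_u$. For a subgroup $T\subset G$ of multiplicative type, the group $W(G,T)=N_G(T)/Z_G(T)$ acts faithfully on the characters of $T$. As usual, *very general* means outside a countable union of proper closed subvarieties.

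**Theorem 1.2** (Krämer [7, th. 1.7]). *Let $\mathscr M\in\mathrm{Hol}(\mathscr D_A)$ and let $u\in V(\mathbb C)$ be very general.*

*(a) There are embeddings*

$$T_u\hookrightarrow G\qquad\text{and}\qquad \mathrm{Gal}(\gamma)\hookrightarrow W(G,T_u)$$

*such that the resulting action of $\mathrm{Gal}(\gamma)$ on $X_u$ extends the monodromy action on $\gamma^{-1}(u)$.*

*(b) The restriction of $\omega_{\mathbb C}(\mathscr M)$ to $T_u$ is a direct sum of the characters $\chi_a$ with $(a,u)\in\gamma^{-1}(u)$. The multiplicity of $\chi_a$ is $m_\Lambda(\mathscr M)$, where $\Lambda$ is the unique component containing $(a,u)$.*

Since $\omega_{\mathbb C}$ is arbitrary, this applies in particular to the realization $G_u$ of the Tannaka group used in [7].

### 1.d. A graded fiber functor

Let $k$ be an algebraic closure of $\mathbb C(V)$, let $\Gamma=\mathrm{Gal}(k/\mathbb C(V))$, and let $\eta\in V(k)$ be the tautological point. Let $\mathscr N$ be a holonomic module and $a\in A(k)$. If $(a,\eta)$ lies on $\mathrm{Char}(\mathscr N)$, then for dimension reasons it maps to the generic point of a component $\Lambda$, and we put $m_a(\mathscr N)=m_\Lambda(\mathscr N)$. Otherwise we put $m_a(\mathscr N)=0$. By Kashiwara's index formula [2], the de Rham Euler characteristic of $\mathscr N$ is $\sum_a m_a(\mathscr N)$.

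We make both $k$ and the Laurent series field $E=k((h))$ into $S$-algebras, by the two different rules

$$S\to k,\quad \xi_i\mapsto\xi_i(\eta),\qquad\qquad S\to E,\quad \xi_i\mapsto \xi_i(\eta)/h .$$

Both maps are injective, hence flat. The group $\Gamma$ acts on $E$ coefficientwise and fixes the image of $S$.

**Theorem 1.3.** *For holonomic modules $\mathscr N$, put $\omega(\mathscr N)=H^0(A,\mathscr N)\otimes_S E$.*

*(a) There is a functorial decomposition $\omega(\mathscr N)=\bigoplus_{a\in A(k)}\omega_a(\mathscr N)$ with*

$$\dim_E\omega_a(\mathscr N)=m_a(\mathscr N)\quad\text{and}\quad(\mathrm{id}\otimes\sigma)\,\omega_a(\mathscr N)=\omega_{\sigma(a)}(\mathscr N)\quad\text{for }\sigma\in\Gamma .$$

*(b) The functor $\omega$ induces a fiber functor on $\mathrm M(A)$ over $E$.*

*(c) Its tensor structure sends $\omega_a(\mathscr N)\otimes\omega_b(\mathscr N')$ into $\omega_{a+b}(\mathscr N*\mathscr N')$.*

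Several ingredients have precedents. Up to a sign, $\omega$ is de Rham cohomology twisted by the form $\eta/h$. It is thus a variant of the fiber functors of Krämer and Weissauer [9], and an analog of the Mellin transform of Loeser and Sabbah on tori [10]. Degenerating twisted cohomology to that of the associated graded module is a familiar device from Schnell's work [14]. The appendix of [7] obtains subgroups of multiplicative type from such a degeneration, but it relies on twistor modules, requires semisimplicity and gives no Weyl group elements.

Part (a) is modelled on the formal stationary phase formula [3] and on the formal twisted de Rham complex of Kontsevich, Sabbah and Saito [13]. In this analogy $T_u$ plays the role of Ramis's exponential torus in differential Galois theory [12].

## 2. From gradings to Weyl groups

In this section we deduce theorem 1.2 from theorem 1.3. The use of a graded fiber functor and the final specialization follow [7, §4]. The monodromy of local systems is replaced by the action of $\Gamma$.

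### 2.a. Rigidity

The following fact is well known and holds much more generally [11]. We include the standard proof, whose last step goes back to Weil [15].

**Lemma 2.1.** *Let $T$ be a complex group of multiplicative type and $\Omega\supset\mathbb C$ an algebraically closed field. Then any homomorphism $\iota:T_\Omega\to G_\Omega$ is conjugate under $G(\Omega)$ to one defined over $\mathbb C$.*

*Proof.* Write $T=T^\circ\times B$ with $B$ finite. After a conjugation, $\iota$ maps $T^\circ_\Omega$ into a maximal torus defined over $\mathbb C$. Homomorphisms of tori are given by integer matrices, so $\iota|_{T^\circ}$ is then defined over $\mathbb C$. Let $Z\subset G$ be the centralizer of its image.

Now $\iota|_B$ is an $\Omega$-point of the complex scheme of finite type $\mathrm{Hom}(B,Z)$. At any complex point of this scheme, the tangent space modulo the tangent space to the $Z$-orbit is $H^1(B,\mathrm{Lie}\,Z)=0$. So the scheme is a union of open orbits of complex points, and $\iota|_B$ is conjugate to such a point under $Z(\Omega)$. ∎

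### 2.b. The generic fiber

Let $X\subset A(k)$ be the subgroup generated by the finitely many $a$ with $m_a(\mathscr M)>0$. It is stable under $\Gamma$. Put $T=\mathrm{Hom}(X,\mathbb G_m)$.

**Proposition 2.2.** *There is an embedding $T\hookrightarrow G$ for which each $a\in X$ has multiplicity $m_a(\mathscr N)$ in $\omega_{\mathbb C}(\mathscr N)$, for all $\mathscr N\in\langle\mathscr M\rangle$, and for which $W(G,T)\subset\mathrm{Aut}(X)$ contains the image of $\Gamma$.*

*Proof.* Let $\Omega$ be an algebraic closure of $E$. Choose an isomorphism of fiber functors on $\langle\mathscr M\rangle$,

$$H^0(A,-)\otimes_S\Omega\ \simeq\ \omega_{\mathbb C}(-)\otimes_{\mathbb C}\Omega. \tag{2.3}$$

By theorem 1.3 the left side is an exact tensor functor to $A(k)$-graded vector spaces. Such a functor preserves duals, so on $\langle\mathscr M\rangle$ only degrees in $X$ occur. Letting $t\in T_\Omega$ act by $t(a)$ in degree $a$, we get a homomorphism $\iota:T_\Omega\to G_\Omega$. It is an embedding because the degrees in $\omega(\mathscr M)$ generate $X$. By lemma 2.1 we may choose (2.3) so that $\iota$ is defined over $\mathbb C$. This gives $T\hookrightarrow G$ with the stated multiplicities.

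Now let $\sigma\in\Gamma$, and extend its action from $E$ to $\Omega$. Write $\alpha$ for $\mathrm{id}\otimes\sigma$ on the left side of (2.3), and $\beta$ for $\mathrm{id}\otimes\sigma$ on the right side. Both are $\sigma$-semilinear, functorial and compatible with tensor products. Hence

$$\alpha\beta^{-1}\in G(\Omega).$$

By theorem 1.3(a), $\alpha$ carries degree $a$ to degree $\sigma(a)$. The map $\beta$ preserves degrees, since $\iota$ is defined over $\mathbb C$.

Consider the closed subset of $G$ consisting of the elements that carry the weight space of $a$ in $\omega_{\mathbb C}(\mathscr M)$ to that of $\sigma(a)$, for all $a$. We have just found an $\Omega$-point of it, so by the Nullstellensatz it has a complex point. As $\omega_{\mathbb C}(\mathscr M)$ is faithful, this point normalizes $T$ and induces $\sigma$ on $X$. ∎

### 2.c. Specialization

*Proof of theorem 1.2.* Let $U\subset V$ be a dense open subset over which $\gamma$ is finite étale. Let $U'\to U$ be its Galois closure, a connected cover with group $\mathrm{Gal}(\gamma)$. The pullback of $\mathrm{Char}(\mathscr M)$ to $U'$ is a disjoint union of graphs of morphisms $f_1,\dots,f_n:U'\to A$, which $\mathrm{Gal}(\gamma)$ permutes faithfully.

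Choose $\eta'\in U'(k)$ above $\eta$. Evaluation at $\eta'$ identifies the group of morphisms generated by the $f_i$ with $X$. It also identifies $\mathrm{Gal}(\gamma)$ with the image of $\Gamma$ in $\mathrm{Aut}(X)$.

Each nonzero $f\in X$ vanishes on a proper closed subset of $U'$. Let $u\in U(\mathbb C)$ lie outside the images of these countably many subsets, and choose $u'\in U'(\mathbb C)$ above it. Then evaluation at $u'$ is an isomorphism $X\simeq X_u$. Under it the permutation action on the $f_i$ becomes the monodromy action on $\gamma^{-1}(u)$. Finally, $(f_i(\eta'),\eta)$ and $(f_i(u'),u)$ lie on the same unique component of $\mathrm{Char}(\mathscr M)$. So both parts follow from proposition 2.2. ∎

## 3. Localization of global sections

We now construct the decomposition in theorem 1.3(a). Its summands will be completions of stalks.

### 3.a. Completing filtered modules

Let $\Sigma=k[\xi_1,\dots,\xi_n]$ and fix $v\in k^n$. We regard $k$ and $E$ as $\Sigma$-algebras via $\xi_i\mapsto v_i$ and $\xi_i\mapsto v_i/h$ respectively, and put $R=k[[h]]$. A *filtered module* is a $\Sigma$-module $P$ with an exhaustive increasing filtration by $k$-subspaces such that $F_pP\cdot\xi_i\subset F_{p+1}P$. We put

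$$\overline P=\mathrm{gr}\,P\otimes_\Sigma k,\qquad\qquad \widehat P=\varprojlim_m\ (P\otimes_\Sigma E)/h^mL(P),$$

where $L(P)\subset P\otimes_\Sigma E$ is the $R$-span of all $x\otimes h^p$ with $p\in\mathbb Z$ and $x\in F_pP$. Since $L(P)[h^{-1}]=P\otimes_\Sigma E$, the $E$-vector space $\widehat P$ is obtained from the $h$-adic completion of $L(P)$ by inverting $h$.

A $\Sigma$-linear map $P\to Q$ is *bounded* if for some $d$ it sends $F_pP$ into $F_{p+d}Q$ for all $p$. It then sends $L(P)$ into $h^{-d}L(Q)$, so it induces a map $\widehat P\to\widehat Q$.

**Lemma 3.1.** *Suppose that $\mathrm{Tor}_1^\Sigma(\mathrm{gr}\,P,k)=0$. If the symbols of $x_j\in F_{p_j}P$, $1\le j\le r$, form a $k$-basis of $\overline P$, then the $x_j\otimes1$ form an $E$-basis of $\widehat P$.*

*Proof.* The Rees module $\widetilde P=\bigoplus_pF_pP\cdot h^p$ is a module over $\widetilde\Sigma=k[h,h\xi_1,\dots,h\xi_n]$. This ring maps to $R$ by $h\xi_i\mapsto v_i$. Multiplication by $h$ is injective on $\widetilde\Sigma$ and on $\widetilde P$, with cokernels $\Sigma$ and $\mathrm{gr}\,P$. Hence

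$$\mathrm{Tor}_1^{\widetilde\Sigma}(\widetilde P,R/hR)=\mathrm{Tor}_1^\Sigma(\mathrm{gr}\,P,k)=0 .$$

So $h$ is injective on $\widetilde P\otimes_{\widetilde\Sigma}R$, and this module embeds in its localization $P\otimes_\Sigma E$. The image is $L(P)$, whence $L(P)/hL(P)=\overline P$.

The elements $x_j\otimes h^{p_j}$ therefore define a map $R^r\to L(P)$ of torsion-free modules which is bijective modulo $h$. By induction it is bijective modulo every $h^m$. Now complete and invert $h$. ∎

### 3.b. Stalks of holonomic modules

Let $\mathscr N$ be a holonomic module. Choose a good filtration on it [4, §2.1], so that $\mathrm{gr}\,\mathscr N$ is a coherent sheaf on $A\times V$ with cycle $\mathrm{CC}(\mathscr N)$. For $a\in A(k)$, let $\mathscr N_a$ and $\mathscr D_a$ denote the stalks at the closed point $a\in A_k$ of the base changes of $\mathscr N$ and $\mathscr D_A$ to $k$. We apply the above construction to $\mathscr N_a$, with $\Sigma=S_k=S\otimes_{\mathbb C}k$ and $v=\eta$.

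**Lemma 3.2.** *With this notation:*

*(a) We have $\mathrm{Tor}^{S_k}_1(\mathrm{gr}\,\mathscr N_a,k)=0$ and $\dim_k\overline{\mathscr N_a}=m_a(\mathscr N)$.*

*(b) The space $H^i(A,\mathrm{gr}\,\mathscr N)\otimes_Sk$ is $\bigoplus_a\overline{\mathscr N_a}$ for $i=0$, and zero for $i>0$.*

*(c) Let $Q$ be a $\mathscr D_a$-module with an exhaustive filtration compatible with the order filtration. Then every $\mathscr D_a$-linear map $\mathscr N_a\to Q$ is bounded.*

*Proof.* Let $Y\subset A$ be an affine open subset with $a\in Y(k)$, and put $J=H^0(Y,\mathrm{gr}\,\mathscr N)$. The Tor group in (a) is a localization of

$$\mathrm{Tor}_1^{S_k}(J\otimes_{\mathbb C}k,k)=\mathrm{Tor}_1^S(J,k),$$

which vanishes because $k$ is flat over $S$.

Next, $\overline{\mathscr N_a}$ is the stalk at $a$ of the pullback $\mathscr F$ of $\mathrm{gr}\,\mathscr N$ under $\mathrm{id}\times\eta:A_k\to A\times V$. The restriction of $\mathrm{gr}\,\mathscr N$ to $A_{\mathbb C(V)}$ is supported at the generic points of the components $\Lambda$ that dominate $V$, and has length $m_\Lambda(\mathscr N)$ there. In characteristic zero each of these points splits over $k$ into reduced points. So $\mathscr F$ has finite support and length $m_a(\mathscr N)$ at $a$. This proves (a). It also proves (b), since $H^i(A,\mathrm{gr}\,\mathscr N)\otimes_Sk=H^i(A_k,\mathscr F)$ by flat base change.

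For (c), the filtration is good, so there are finitely many $z_j\in F_{p_j}\mathscr N_a$ with $F_p\mathscr N_a=\sum_jz_j\cdot F_{p-p_j}\mathscr D_a$ for all $p$. Choose $d$ so that each $z_j$ maps into $F_{p_j+d}Q$. ∎

By (a) and lemma 3.1 we have $\dim_E\widehat{\mathscr N_a}=m_a(\mathscr N)$. By (c) the space $\widehat{\mathscr N_a}$ is functorial in $\mathscr N$ and independent of the good filtration. Taking germs of global sections defines functorial maps

$$r_a:\ \omega(\mathscr N)\longrightarrow\widehat{\mathscr N_a}.$$

### 3.c. Stationary phase

The following generalizes example 1.1.

**Proposition 3.3.** *We have $H^i(A,\mathscr N)\otimes_SE=0$ for $i>0$, and the maps $r_a$ give an isomorphism*

$$\omega(\mathscr N)\ \xrightarrow{\ \sim\ }\ \bigoplus_{a\in A(k)}\widehat{\mathscr N_a}.$$

*Proof.* Consider the Rees module $\widetilde{\mathscr N}=\bigoplus_pF_p\mathscr N\cdot h^p$ over $\widetilde S=\mathbb C[h,h\xi_1,\dots,h\xi_g]$, and the exact sequence

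$$0\longrightarrow\widetilde{\mathscr N}\xrightarrow{\ h\ }\widetilde{\mathscr N}\longrightarrow\mathrm{gr}\,\mathscr N\longrightarrow0 .$$

The graded $\widetilde S$-module $H^i(A,\widetilde{\mathscr N})$ vanishes in sufficiently negative degrees. Its reduction modulo $h$ embeds in $H^i(A,\mathrm{gr}\,\mathscr N)$, which is finitely generated over $S$ because $A\times V\to V$ is proper. By the graded Nakayama lemma, $H^i(A,\widetilde{\mathscr N})$ is finitely generated over $\widetilde S$. Hence

$$H^i:=H^i(A,\widetilde{\mathscr N})\otimes_{\widetilde S}R$$

is a finitely generated $R$-module, with $H^i[h^{-1}]=H^i(A,\mathscr N)\otimes_SE$.

The maps $\widetilde S\to k[h]\to R$ are flat, so we get a long exact sequence

$$\cdots\longrightarrow H^i\xrightarrow{\ h\ }H^i\longrightarrow H^i(A,\mathrm{gr}\,\mathscr N)\otimes_Sk\longrightarrow H^{i+1}\longrightarrow\cdots$$

For $i>0$, lemma 3.2(b) gives $H^i=hH^i$, so $H^i=0$ by Nakayama's lemma. This proves the first claim and shows that

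$$H^0/hH^0=\bigoplus_a\overline{\mathscr N_a}.$$

We may therefore choose sections $x_j\in H^0(A,F_{p_j}\mathscr N)$ whose symbols form a basis of this sum. By Nakayama's lemma the $x_jh^{p_j}$ generate $H^0$, so the $x_j$ span $\omega(\mathscr N)$. Their images form a basis of $\bigoplus_a\widehat{\mathscr N_a}$, by lemma 3.1 applied to the sum of the finitely many $\mathscr N_a$ with $m_a(\mathscr N)>0$. A linear map that sends a spanning family to a basis is an isomorphism. ∎

*Proof of theorem 1.3(a).* Put $\omega_a(\mathscr N)=\bigcap_{b\neq a}\ker(r_b)$. By proposition 3.3 this gives a functorial decomposition with the required dimensions.

An element $\sigma\in\Gamma$ acts on the base changes of $A$ and $\mathscr N$ to $k$. It induces filtered $\sigma$-semilinear bijections $\mathscr N_a\to\mathscr N_{\sigma(a)}$, which commute with $S$ and with taking germs of elements of $H^0(A,\mathscr N)$. Since $\sigma$ fixes $\eta$ and preserves $R$, they extend to bijections $\widehat{\mathscr N_a}\to\widehat{\mathscr N_{\sigma(a)}}$ that carry $r_a(z)$ to $r_{\sigma(a)}((\mathrm{id}\otimes\sigma)z)$. So $\mathrm{id}\otimes\sigma$ maps $\ker(r_a)$ onto $\ker(r_{\sigma(a)})$ for all $a$, and the claim follows. ∎

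## 4. Convolution

It remains to prove parts (b) and (c) of theorem 1.3. Throughout this section $\mathscr N,\mathscr N'$ are holonomic modules and $\mathscr P=\mathscr N\boxtimes\mathscr N'$.

### 4.a. The product of global sections

On invariant differential operators, the sum map $s$ induces the multiplication $S\otimes S\to S$. Its transfer module is therefore

$$\mathscr D_{A^2\to A}=\mathscr O_{A^2}\otimes_{\mathbb C}S=\mathscr D_{A^2}\otimes_{S\otimes S}S .$$

As $\mathscr D_{A^2}$ is flat over $S\otimes S$, the complex of sheaves of $S$-modules underlying the convolution is

$$\mathscr N*\mathscr N'=Rs_*\bigl(\mathscr P\otimes^L_{\mathscr D_{A^2}}\mathscr D_{A^2\to A}\bigr)=Rs_*\bigl(\mathscr P\otimes^L_{S\otimes S}S\bigr). \tag{4.1}$$

*Proof of theorem 1.3(b).* Extend $\omega$ to holonomic complexes $\mathscr K$ by using hypercohomology in degree zero. By the vanishing in proposition 3.3, the functor $\omega$ is exact on modules and $\omega(\mathscr K)=\omega(\mathscr H^0\mathscr K)$. Since $\dim\omega(\mathscr N)=\sum_am_a(\mathscr N)$, it kills exactly the negligible modules. So it descends to $\mathrm D(A)$ together with its grading, and it is exact and faithful on $\mathrm M(A)$.

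For $x\in H^0(A,\mathscr K)$ and $y\in H^0(A,\mathscr K')$, put

$$x*y=(x\boxtimes y)\otimes1\ \in\ H^0(A,\mathscr K*\mathscr K'),$$

where $1$ is the canonical section of the transfer module. This product is functorial and $S$-bilinear.

The associativity and commutativity constraints for convolution come from those for $\boxtimes$ and from the composition isomorphisms for transfer modules, which send $1\otimes1$ to $1$. So they identify $(x*y)*z$ with $x*(y*z)$, both being $(x\boxtimes y\boxtimes z)\otimes1$, and they identify $x*y$ with $y*x$. No signs occur, since we use right modules and classes of degree zero. For the unit object we have $H^0(A,\delta_0)=S$ and $1*x=x$.

Finally, $S$ has a finite free resolution over $S\otimes S$. So (4.1) and the Künneth formula for quasicoherent sheaves give

$$\begin{aligned}R\Gamma(A,\mathscr N*\mathscr N')&\simeq\bigl(R\Gamma(A,\mathscr N)\otimes_{\mathbb C}R\Gamma(A,\mathscr N')\bigr)\otimes^L_{S\otimes S}S\\&\simeq R\Gamma(A,\mathscr N)\otimes^L_SR\Gamma(A,\mathscr N'),\end{aligned}$$

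with $x*y$ corresponding to $x\otimes y$. After tensoring with $E$, both factors on the right are concentrated in degree zero by proposition 3.3. Hence the product is an isomorphism $\omega(\mathscr N)\otimes_E\omega(\mathscr N')\simeq\omega(\mathscr N*\mathscr N')$. ∎

### 4.b. Adding degrees

Put $\mathscr C=\mathscr H^0(\mathscr N*\mathscr N')$, and identify $\omega(\mathscr C)$ with $\omega(\mathscr N)\otimes_E\omega(\mathscr N')$ as above. The last step rests on a simple observation: the germ of a section of a direct image at a point determines its germs at all preimages of that point.

**Lemma 4.2.** *Let $a,b\in A(k)$ and $c=a+b$. Then the map*

$$r_a\otimes r_b:\ \omega(\mathscr C)\longrightarrow\widehat{\mathscr N_a}\otimes_E\widehat{\mathscr N'_b}$$

*factors through $r_c:\omega(\mathscr C)\to\widehat{\mathscr C_c}$.*

*Proof.* Give $\mathscr P$ the product of good filtrations on $\mathscr N$ and $\mathscr N'$. Let $P$ be its stalk at $(a,b)$ after base change to $k$. We apply section 3.a to $P$, with $\Sigma=S_k\otimes_kS_k$ and $v=(\eta,\eta)$.

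The module $\mathrm{gr}\,P$ is the localization of $\mathrm{gr}\,\mathscr N_a\otimes_k\mathrm{gr}\,\mathscr N'_b$ at $(a,b)$. So lemma 3.2(a) and the Künneth formula give

$$\mathrm{Tor}_1^\Sigma(\mathrm{gr}\,P,k)=0\qquad\text{and}\qquad\overline P=\overline{\mathscr N_a}\otimes_k\overline{\mathscr N'_b}.$$

No localization is needed in the last term, as it is already supported at $(a,b)$. The external product sends $L(\mathscr N_a)\times L(\mathscr N'_b)$ into $L(P)$, so it passes to completions. If $x_i\in\mathscr N_a$ and $y_j\in\mathscr N'_b$ are families as in lemma 3.1, then so is the family of all $x_i\boxtimes y_j\in P$. Thus

$$\widehat{\mathscr N_a}\otimes_E\widehat{\mathscr N'_b}\ \xrightarrow{\ \sim\ }\ \widehat P .$$

Now let $Q=P\otimes_\Sigma S_k$, with the quotient filtration from $P$. Then $Q\otimes_{S_k}E=P\otimes_\Sigma E$ and $L(Q)=L(P)$, so $\widehat Q=\widehat P$.

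On the other hand, $Q$ is the stalk at $(a,b)$ of the sheaf $\mathscr Q=\mathscr P\otimes_{\mathscr D_{A^2}}\mathscr D_{A^2\to A}$, formed over $k$. It is therefore a $\mathscr D_c$-module. On representatives in $P$, a function $f$ acts by $f\circ s$ and an invariant vector field $\xi$ acts by $(\xi,0)$. So the filtration on $Q$ is compatible with the order filtration on $\mathscr D_c$.

Direct images commute with extension of the ground field. Passing from the derived to the ordinary tensor product in (4.1) thus gives a $\mathscr D$-linear morphism $\mathscr C_k\to s_*\mathscr Q$. On stalks we get a $\mathscr D_c$-linear map

$$\mathscr C_c\longrightarrow(s_*\mathscr Q)_c\longrightarrow Q .$$

For global sections $x,y$ it sends the germ of $x*y$ to the class of $x\boxtimes y$. By lemma 3.2(c) it is bounded for any good filtration on $\mathscr C$. Hence it induces a map

$$\widehat{\mathscr C_c}\longrightarrow\widehat Q=\widehat P\simeq\widehat{\mathscr N_a}\otimes_E\widehat{\mathscr N'_b}$$

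which sends $r_c(x*y)$ to $r_a(x)\otimes r_b(y)$. The elements $x*y$ span $\omega(\mathscr C)$, so this is the required factorization. ∎

*Proof of theorem 1.3(c).* Let $c\in A(k)$ and $z\in\omega_c(\mathscr C)$. If $a+b\ne c$, then $r_{a+b}(z)=0$, and so $(r_a\otimes r_b)(z)=0$ by lemma 4.2. Therefore

$$\omega_c(\mathscr C)\ \subseteq\ \bigoplus_{a+b=c}\omega_a(\mathscr N)\otimes_E\omega_b(\mathscr N').$$

On either side, the direct sum over all $c$ is the whole of $\omega(\mathscr C)$. So each of these inclusions is an equality. ∎

This completes the proof of theorem 1.3, and with it that of theorem 1.2.

**Remark 4.3.** The good filtration on $\mathscr C$ was chosen with no reference to those on $\mathscr N$ and $\mathscr N'$. This is why we need neither strictness of filtered direct images nor Kashiwara's estimate for the characteristic variety of a direct image [5], [6]. The formula

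$$m_c(\mathscr C)=\sum_{a+b=c}m_a(\mathscr N)\,m_b(\mathscr N')$$

is a consequence of the proof.
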